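# A short hardness proof for the directed Hausdorff distance to imprecise points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a set of points and a set of discs in the plane, we want to choose one point in each disc so that the directed Hausdorff distance from the given points to the chosen ones is minimal. Knauer, Löffler, Scherfenberg and Wolle showed that approximating this minimum within any factor below 3 is NP-hard, even for disjoint unit discs. We give a simpler proof. A single rule places a point and a disc on the arcs of a directed grid graph, and the geometry is verified by looking at two arcs with a common endpoint. We also note that a standard clustering method attains the factor 3 for arbitrary discs.

## 1 Introduction

Shapes are often represented by finite point sets and compared by the Hausdorff distance. When the points come from measurements, each of them may only be known to lie in some disc. The distance can then take a range of values, and it is natural to ask for the two ends of this range.

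In this paper, we revisit the hardness of the lower end, for the distance from a precise to an imprecise point set.

### 1.1 Related Work

Knauer *et al.* [7] introduced the problem and gave algorithms for several variants. Their central hardness result [7, Theorem 3] excludes every approximation factor below 3, unless P=NP. They reduce from PLANAR 3-SAT [8], using cycles of discs for the variables, chains for the occurrences, junctions between chains and cycles, and triangles of discs for the clauses. These parts have to be bent, closed up and joined at exact distances without interfering, which is described largely through figures. We are not aware of a different proof of the theorem.

De Berg and Khosravi [1] later established the monotone form of PLANAR 3-SAT that is now a common starting point for geometric reductions. Hearn and Demaine [3] developed a logic in which a signal is permitted, but never forced, to pass through splits and OR-vertices. Our branching vertices behave in the same way.

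On the algorithmic side, Chen *et al.* [2] use the threshold method of Hochbaum and Shmoys [4] to obtain a 3-approximation for the matroid centre problem. Jones *et al.* [6] obtain this factor by bipartite matching when the centres are chosen from prescribed groups.

### 1.2 Contribution

We prove the hardness theorem of [7] in full, for pairwise disjoint unit discs and every factor below 3. From the original proof we keep the alternation of points and discs, the ratio 2.5 between radius and target distance, and the idea of branching by letting one disc serve two points.

The new idea is to put the point near the tail of a directed grid edge and the disc at its head. Straight pieces, right-angle bends, branchings and disjunctions then all arise from the same rule. There are no cycles to close, no angles to choose and no lengths to adjust. Table 1 compares the two constructions. The only outside result in the proof is the NP-completeness theorem of [1], which involves neither discs nor distances.

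| part | Knauer *et al.* [7] | this paper |
|---|---|---|
| truth value | cycle with two realisations | one shared point |
| wire | chain with bends of limited angle | grid path |
| branching | junction of a chain and a cycle | two arcs with the same tail |
| disjunction | triangle of discs | two arcs with the same head |

**Table 1.** The parts of the two reductions.

Section 2 contains the whole proof. Section 3 is independent of it and shows, by the method of [2, 4, 6], that the factor 3 can be attained.

### 1.3 Preliminaries

Let $P$ be a set of $m$ points and $\tilde Q$ a set of $n$ closed discs in the Euclidean plane. A *realisation* $Q\Subset\tilde Q$ consists of one point from each disc. In the notation of [7],

$$h(P,Q)=\max_{p\in P}\min_{q\in Q}\|p-q\|,\qquad h_{\min}(P,\tilde Q)=\min_{Q\Subset\tilde Q}h(P,Q).$$

We call $h_{\min}$ the *tight lower bound*. A *$\delta$-approximation* is a value between $h_{\min}$ and $\delta h_{\min}$.

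An instance of PLANAR MONOTONE 3-SAT is a CNF formula $\varphi$ together with a drawing. Each clause has at most three literals, which are all positive or all negative. Variables and clauses are drawn as disjoint axis-parallel *boxes*, with the variables on the $x$-axis, the positive clauses above it and the negative clauses below it. Each occurrence of a variable in a clause is drawn as a vertical segment, or *leg*, that joins their boxes and meets nothing else. Deciding whether such a formula is satisfiable is NP-complete [1].

## 2 Hardness of the tight lower bound

Fix $1\le\delta<3$ and a rational $\eta>0$ with $\delta(1+\eta)<3$. In particular, $\eta<2$. We turn an instance $\varphi$ of PLANAR MONOTONE 3-SAT into a directed graph $G$ whose arcs are edges of the grid $7\mathbb Z^2$, and then place points and discs on the arcs.

### 2.1 The graph

Discard unused variables, and flatten the variable boxes to a common strip centred on the axis, prolonging the legs. Only the order of the coordinates matters, so we may take them to be integers of polynomial magnitude. Multiply them by $14L$, where $L$ is the number of legs. The drawing now lies on the grid, and distinct coordinates differ by at least $2L$ grid steps.

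We replace the boxes by *brackets*, drawn as for a knock-out tournament (Fig. 1(a)). Given $k$ *leaves* on a horizontal side of a box, start a vertical wire into the box at each of them. In each round, advance all wires by one step. If only one wire is left, stop and call its tip the *root*. Otherwise, join the tips of the two leftmost wires by a horizontal segment, and replace these two wires by one that starts at an interior grid point of the segment. The wires stay at least two steps apart, so this point exists. The result is a plane tree that is $k$ steps deep.

```
(a)  |   |   |      (b)  tail p_e          c_e      head
     +-+-+   |            o---*---(=========+=========)
       |     |            0   1   2        4.5        7
       +--+--+
          |
```

**Fig. 1.** (a) A bracket with three leaves. (b) An arc with its point and the diameter of its disc, shown for $\eta=0$.

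In a clause box, draw the bracket whose leaves are the ends of its legs. In a variable box, put a leaf on the top side in every column where a leg is attached from above or below. Draw the bracket, prolong its root to the axis, and add its mirror image in the axis. The upper copy represents the positive literal and the lower copy the negative one. Some of their leaves may have no leg.

The graph $G$ consists of the brackets and the legs. Direct the literal brackets away from their roots, the legs away from the axis, and the clause brackets towards their roots. The arc at the root of a literal's bracket is the *first arc* of that literal. The arc at the root of a clause's bracket is the *last arc* of that clause. An arc $f$ *follows* an arc $e$ if the tail of $f$ is the head of $e$.

By construction, $G$ is acyclic. The first arcs are exactly the arcs that follow no other, and only they touch the axis. No arc follows a last arc. Moreover:

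- **(G1)** The last arc of a clause is reachable from the first arc of a literal if and only if the clause contains the literal.
- **(G2)** Two arcs with the same head or the same tail point in opposite directions.

For (G2), note that such a pair consists of the two horizontal arcs at a branching vertex of a bracket, or of the two first arcs of a variable.

### 2.2 The points and discs

On every arc $e$, let $p_e$ and $c_e$ be the points at distance $1$ and $4.5$ from the tail. Their distances from the head are $6$ and $2.5$ (Fig. 1(b)).

**Lemma 1.** *Let $e$ and $f$ be distinct arcs of $G$. Then*

- *(a) $\|c_e-c_f\|\ge5$;*
- *(b) $\|c_e-p_f\|\ge5.5$ if $f$ does not follow $e$;*
- *(c) $\|p_e-p_f\|\ge6$ if $f$ follows $e$.*

*Proof.* Disjoint grid edges are at least $7$ apart, so we may assume that $e$ and $f$ share an endpoint $v$.

If $v$ is the tail of both or the head of both, then by (G2) the distances to $v$ add up. For two tails, $\|c_e-c_f\|=9$ and $\|c_e-p_f\|=5.5$. For two heads, these distances are $5$ and $8.5$.

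Otherwise one arc follows the other. The angle at $v$ is $90^\circ$ or $180^\circ$, so $\|c_e-c_f\|^2\ge2.5^2+4.5^2>25$. For the same reason, the point $p$ of the incoming arc, being at distance $6$ from $v$, is at distance at least $6$ from the entire outgoing arc. This gives (b) and (c). □

Now translate the upper half of $G$ down by $1$ and the lower half up by $1$, together with their points $p_e$ and $c_e$. Lemma 1 still holds within each half. The two first arcs of each variable now share their point $p_e$, which lies on the axis, and no other points $p_e$ coincide.

Let $P$ be the set of all points $p_e$. Let $\tilde Q$ contain the disc $\tilde q_e$ with centre $c_e$ and radius $2.5-\eta$ for every arc $e$ that is not a last arc.

**Corollary 1.** *The discs are pairwise disjoint. A point of $P$ at distance less than $3$ from $\tilde q_e$ is either $p_e$, or $p_f$ for an arc $f$ that follows $e$.*

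*Proof.* Within each half, shared points included, this is Lemma 1(a) and (b). All centres and all unshared points lie on their own side of the axis, at distance at least $3.5$ from it. Hence those of different halves are at least $7$ apart. □

### 2.3 Putting the reduction together

**Theorem 1 (Knauer *et al.* [7]).** *For every $1\le\delta<3$, computing a $\delta$-approximation of $h_{\min}(P,\tilde Q)$ is NP-hard, even if $\tilde Q$ consists of pairwise disjoint unit discs.*

*Proof.* Take the sets constructed above, and write $q_e$ for the point chosen in $\tilde q_e$.

*Claim (1). If $\varphi$ is satisfiable, then $h_{\min}(P,\tilde Q)\le1+\eta$.*

Fix a satisfying assignment. Call the first arcs of the true literals *active*, and also all arcs reachable from them. By (G1), every last arc is active.

For each disc $\tilde q_e$, place $q_e$ as close as possible to the head of $e$ if $e$ is active, and to the tail otherwise. In the first case, $q_e$ is at distance $\eta$ from the head, and so within $1+\eta$ of $p_f$ for every $f$ that follows $e$. In the second case, it is at distance $1+\eta$ from $p_e$.

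Now consider any arc $f$.

- If $f$ is inactive, it has a disc, and $q_f$ serves $p_f$.
- If $f$ is an active first arc, it shares its point with the first arc of the opposite literal, which is inactive.
- Any other active $f$ follows an active arc $e$. This is not a last arc, and $q_e$ serves $p_f$.

*Claim (2). If $h_{\min}(P,\tilde Q)<3$, then $\varphi$ is satisfiable.*

Fix a realisation with $h(P,Q)<3$. Say that $q$ *covers* $p$ if $\|p-q\|<3$, so that every point of $P$ is covered. This time, call an arc $e$ *active* if it is a last arc or if $q_e$ does not cover $p_e$.

By Corollary 1, the shared point of a variable can only be covered from the discs of its two first arcs. So at most one of these arcs is active, and there is an assignment that makes every literal with an active first arc true.

Let $f$ be an active arc that is not a first arc. By Corollary 1, $p_f$ is covered by some $q_e$ such that $f$ follows $e$. By Lemma 1(c), $q_e$ cannot also cover $p_e$, so $e$ is active. Thus we can walk backwards along active arcs from the last arc of any clause. As $G$ is acyclic, we arrive at an active first arc. Its literal is true, and belongs to the clause by (G1). This proves the claim.

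Since $\delta(1+\eta)<3$, a $\delta$-approximation is smaller than $3$ exactly when $\varphi$ is satisfiable. All points and centres have half-integer coordinates of polynomial magnitude and are computed in polynomial time. Scaling by the rational constant $1/(2.5-\eta)$ gives unit discs. □

## 3 Algorithm for the tight lower bound

Knauer *et al.* give a 3-approximation for disjoint unit discs and a 4-approximation in general. The following algorithm, SEPARATEANDMATCH, gives the factor 3 in both cases. It is the method of [2, 4, 6] applied to discs. Running times refer to the real RAM.

For each $p\in P$, list its $\min(m,n)$ nearest discs. With linear-time selection this takes $O(mn)$ time. For a value $d\ge0$, we evaluate a predicate in two steps.

1. Scanning $P$ in a fixed order, greedily choose a maximal subset $S$ whose pairwise distances exceed $2d$.
2. Return true if the points of $S$ can be matched to distinct discs, each to a disc on its list at distance at most $d$.

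Suppose the predicate is true. In each matched disc choose the point nearest to its partner, and choose the other points arbitrarily. Every point of $P$ is within $2d$ of $S$, so $h(P,Q)\le3d$.

The predicate is true whenever $d\ge h_{\min}$. Indeed, an optimal realisation has a point within $d$ of each $p\in S$, and no such point serves two members of $S$. This gives a matching. If it assigns $p$ a disc that is not on its list, then all $m$ listed discs are within $d$ of $p$. One of them is unused, and we reassign $p$ to it.

Call the following $O(m^2)$ values *candidates*: $0$, the halved distances between points of $P$, and the distances from the points to their listed discs. The predicate depends only on which candidates are at most $d$. Hence it is true for every candidate $d\ge d^*$, where $d^*$ is the largest candidate not exceeding $h_{\min}$.

Binary search finds a candidate $d$ for which the predicate is true, and which is either the smallest candidate or directly preceded by one for which it is false. Then $d\le d^*\le h_{\min}$. Each of the $O(\log m)$ evaluations matches at most $m$ points in a graph with at most $m^2$ edges, which takes $O(m^{5/2})$ time [5]. We obtain the following theorem.

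**Theorem 2.** *Let $P$ be a set of $m$ points and $\tilde Q$ a set of $n$ arbitrary discs. A realisation $Q\Subset\tilde Q$ with $h(P,Q)\le3\,h_{\min}(P,\tilde Q)$ can be computed in $O(mn+m^{5/2}\log m)$ time.*

## 4 Conclusions and Future Work

The hardness theorem of Knauer *et al.* follows from one placement rule on a directed grid graph. By Theorem 2, its factor 3 is the exact threshold unless P=NP, whether or not the discs are disjoint or of equal size.

In the satisfiable instances, the optimum is close to $2/5$ of the radius. When the optimum is sufficiently small compared with the radius, the problem for disjoint discs can be solved exactly in polynomial time [7, Theorem 5]. It would be interesting to determine the best approximation factor as a function of this ratio.
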